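\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\dist}{dist}

\title{Random Permutations Avoid Typical Patterns with Probability $e^{-\Theta(n^{3/2})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Kwan conjectured that a random permutation of length $1000n^2$ avoids any given pattern of length $n$ with probability at most $\exp(-n^{3/2+o(1)})$. We prove this for almost all patterns, in a sharp form: at length $Cn^2$, for any fixed $C>1$, the probability is $\exp(-\Theta(n^{3/2}))$. We also disprove the conjecture for the random matrices through which the problem has been studied. There, some pattern is blocked by only $n^{1+o(1)}$ zeros, so the recent bound of Chen and Wang has the optimal exponent. Finally, for random permutations, the exponent $3/2$ cannot be increased even for separable patterns. The conjecture for all patterns remains open.
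\end{abstract}

\maketitle

\section*{Declaration on the usage of generative AI}
This manuscript, including its proofs, was produced by an AI model. It has not been refereed or formally verified.

\section{Introduction}

Once a random structure is known to be universal, one would like to know how unlikely it is to miss a given target. The answer identifies the cheapest obstruction to containment, and a strong enough answer gives back universality through a union bound.

We study this question for permutations. Let $\mathfrak S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. A permutation \emph{contains} the \emph{pattern} $\pi\in\mathfrak S_n$ if it has a subsequence ordered like $\pi$, and \emph{avoids} $\pi$ otherwise. It is \emph{$n$-universal} if it avoids no member of $\mathfrak S_n$. We write $p_N(\pi)$ for the probability that a uniformly random element of $\mathfrak S_N$ avoids $\pi$.

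The theorem of Marcus and Tardos~\cite{MT} gives $p_N(\pi)\le C_\pi^N/N!$. For almost all $\pi\in\mathfrak S_n$ the optimal $C_\pi$ is $\exp(n^{1/2+o(1)})$. The lower bound is due to Fox~\cite{Fox}, and the upper bound to Geneson~\cite{Geneson}, following Cibulka and Kyn\v cl~\cite{CK}. These estimates say nothing when $N$ has order $n^2$, which is the range relevant to universality.

Alon~\cite{Alon} asked whether a random permutation of length $1000n^2$ is typically $n$-universal. He and Kwan~\cite{HK} proved universality at length $O(n^2\log\log n)$. Chen and Wang~\cite{CW} recently answered Alon's question, showing that length $32n^2$ suffices with failure probability $\exp(-\Omega(n/\log n))$, and they sketched an extension to length $Cn^2$ for every $C>1$. They suggested that this failure probability is not sharp, and drew attention to the following much stronger prediction.

\begin{conjecture}[{\cite[Conjecture~5.1]{HK}}]\label{conj}
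If $N=1000n^2$, then $p_N(\pi)\le\exp(-n^{3/2+o(1)})$ uniformly over $\pi\in\mathfrak S_n$.
\end{conjecture}

A construction of Fox shows that $3/2$ cannot be increased. A single greedy search gives $p_N(\pi)\le\exp(-\Omega(n))$ for every pattern, and He and Kwan improved this to $\exp(-\Omega(n^{5/4}))$ for almost all patterns. Our first result finds the exact order of $\log p_N(\pi)$ for almost all patterns. To state it, put $\ell=\lceil\sqrt n\rceil$, and for $a,b\in[\ell]$ let
\[
 I_a=\{i\in[n]:\lceil i/\ell\rceil=a\},\qquad
 w(a,b)=|\{i\in I_a:\pi(i)\in I_b\}|,\qquad
 \Delta(\pi)=\max_{a,b}w(a,b).
\]
We call the sets $I_a$ \emph{blocks} and the pairs $(a,b)$ \emph{cells}.

\begin{theorem}\label{thm:main}
Fix $C>1$ and let $N=\lceil Cn^2\rceil$. There are $c,c'>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] All but $o(n!)$ patterns $\pi\in\mathfrak S_n$ satisfy
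\[
 \exp(-c'n^{3/2})\le p_N(\pi)\le\exp(-cn^{3/2}).
\]
\item[(b)] Every $\pi\in\mathfrak S_n$ satisfies $p_N(\pi)\le\exp(-cn^{3/2}/\Delta(\pi))$.
\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conj} holds for almost all patterns, with no error term in the exponent, and it holds for every pattern with $\Delta(\pi)=n^{o(1)}$. By a union bound, all the patterns in (a) appear simultaneously with probability $1-\exp(-\Omega(n^{3/2}))$.

We do not settle the conjecture for every pattern, and our second result explains why the existing method cannot. The main proofs of \cite{HK,CW} replace the permutation by a zero--one matrix with independent entries and $n(\log n)^{O(1)}$ rows and columns. So does our proof of the upper bounds above. For such matrices the conjecture is false.

\begin{theorem}\label{thm:matrix}
Let $M=\lfloor n\exp((\log n)^{1/3})\rfloor$. There are a pattern $\pi\in\mathfrak S_n$ and a set $Z\subseteq[M]^2$ of size at most $n^{1+o(1)}$ such that every $M\times M$ zero--one matrix vanishing on $Z$ avoids $\pi$.
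\end{theorem}

A matrix with independent fair entries and at most $M$ rows and columns therefore avoids $\pi$ with probability at least $\exp(-n^{1+o(1)})$. Together with the upper bound in~\cite{CW}, this shows that their $2n\times8n$ matrix fails to be $n$-universal with probability exactly $\exp(-n^{1+o(1)})$.

The construction has a variant for random permutations. A pattern is \emph{separable} if it can be built from single points by direct and skew sums. Monotone patterns, the simplest examples, are avoided with probability $\exp(-\Theta(n^2))$ in our range~\cite{DZ}. Fox's obstruction needs the pattern to contain a large grid, which a separable pattern never does. Nevertheless, separable patterns also reach the conjectured exponent.

\begin{theorem}\label{thm:sep}
Fix $C>1$ and let $N=\lceil Cn^2\rceil$. There is a separable $\pi\in\mathfrak S_n$ with $p_N(\pi)\ge\exp(-n^{3/2+o(1)})$.
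\end{theorem}

To prove Theorem~\ref{thm:main}, we condition a random matrix on avoiding $\pi$ and spread the resulting relative entropy over short row segments. We then place the blocks of $\pi$ so that each meets little of this entropy, and a change of measure shows that a greedy search still succeeds. Shifting blocks independently and applying the local lemma is the idea of Geneson's deterministic embedding lemma~\cite{Geneson}. The greedy search comes from~\cite{CK,HK,CW}, and relative entropy is used for other lower-tail problems in~\cite{KS}. Theorems~\ref{thm:matrix} and~\ref{thm:sep} rest on a pigeonhole argument, repeated at many scales, which traps some point of every copy of the pattern inside one small set.

\section{Matrices and a local lemma}

A zero--one matrix $A$ \emph{contains} $\pi\in\mathfrak S_n$ if there are rows $y_1<\dots<y_n$ and columns $x_1<\dots<x_n$ with $A(y_{\pi(i)},x_i)=1$ for all $i$. This is equivalent to the interval-minor containment used in~\cite{Fox,HK,CW}. We draw rows from bottom to top.

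A sample of $N$ independent uniform points in $[0,1]^2$ induces a uniform permutation, so $p_N(\pi)$ is nonincreasing in $N$. If $Z\subseteq[0,1]^2$ has area $|Z|\le1/2$, then
\begin{equation}\label{eq:empty}
 \Pr(\text{no point lies in }Z)\ge e^{-2N|Z|}.
\end{equation}
Conditioned on this event, the points are independent with density at most $2$.

We need a form of the Lov\'asz local lemma~\cite{EL} for sums. Results of this kind appear in~\cite{HS}. The version below follows by adapting the usual induction. Write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:local}
Consider independent random variables and a finite family $(v_e)_{e\in E}$ of nonnegative functions, each using at most two of the variables. Partition $E$ into classes $E_1,\dots,E_k$, and let $0<\theta\le1/12$. Suppose that the means $\E v_e$ sum to at most $\theta$ over each class, and also over all $e$ using any one variable. Then
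\[
 \Pr\Bigl(\sum_{e\in E_a}v_e<1\text{ for every }a\in[k]\Bigr)\ge(1-2\theta)^k.
\]
\end{lemma}

\begin{proof}
For $F\subseteq E$ put $\Psi(F)=\E\prod_a(1-\sum_{e\in F\cap E_a}v_e)_+$. We show by induction on $|F|$ that
\[
 \Psi(F\cup\{e\})\ge(1-2\E v_e)\Psi(F)\qquad(e\notin F).
\]
Obtain $F'$ from $F$ by removing all elements that share a class or a variable with $e$. Their means sum to at most $3\theta$. Adding them back one at a time gives $\Psi(F)\ge(1-6\theta)\Psi(F')\ge\Psi(F')/2$.

Adding $e$ to $F$ decreases one factor by at most $v_e$. The product of the other factors is at most the product defining $\Psi(F')$, which is independent of $v_e$. Hence
\[
 \Psi(F)-\Psi(F\cup\{e\})\le\E v_e\cdot\Psi(F')\le2\E v_e\cdot\Psi(F),
\]
completing the induction. It follows that $\Psi(E)\ge(1-2\theta)^k$. The product defining $\Psi(E)$ is at most $1$ and vanishes outside the required event.
\end{proof}

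\section{Proof of Theorem~\ref{thm:main}}

\subsection{Placing the blocks}
A \emph{line} of a matrix is a row or a column. For $\zeta\in(0,1)$ put $\ell^+=\lfloor(1+\zeta)\ell\rfloor$. Call $\pi$ \emph{$(\zeta,K)$-balanced} if the following holds for every nonnegative $\ell^+\times\ell^+$ matrix $d$, with entry sum $\|d\|$. There are strictly increasing maps $f,g:[\ell]\to[\ell^+]$ such that every line sum of the matrix
\begin{equation}\label{eq:load}
 \bigl(w(a,b)\,d(f(a),g(b))\bigr)_{a,b\in[\ell]}
\end{equation}
is at most $K\|d\|/\ell$.

\begin{lemma}\label{lem:balanced}
Fix $\zeta\in(0,1)$ and let $n$ be large. Every $\pi\in\mathfrak S_n$ is $(\zeta,2\Delta(\pi)/\zeta)$-balanced. Moreover, for some $K=K(\zeta)$, all but $o(n!)$ patterns are $(\zeta,K)$-balanced.
\end{lemma}

\begin{proof}
Delete the $\lfloor\zeta\ell/2\rfloor$ heaviest rows of $d$ and the same number of heaviest columns. The remaining matrix has order at least $(1+\zeta/2)\ell-1$ and line sums at most $2\|d\|/(\zeta\ell)$. This proves the first assertion.

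For the second, pass to this submatrix and rescale it so that its line sums are at most $1$. We must bound the line sums of~\eqref{eq:load} by a constant. A typical pattern has a few crowded cells, which we handle at larger scales, in the manner of G\'acs~\cite{Gacs}.

\emph{Decomposing the pattern.}
Let $G_0$ be a large integer depending on $\zeta$, and set
\[
 G_{-1}=G_0,\qquad G_j=G_{j-1}^{10}\quad(j\ge1),\qquad M_j=G_{j-1}^5\quad(j\ge0).
\]
Let $J$ be minimal with $G_{J-1}\ge(\log n)^2$, so that $G_J\le(\log n)^{200}$. A \emph{$j$-interval} is a level set of $a\mapsto\lceil a/G_j\rceil$ on $[\ell]$. A \emph{$j$-square} is a product of two $j$-intervals, viewed as a set of cells. Let $S_0$ be the set of all points $(i,\pi(i))$. Let $S_{j+1}$ consist of those points of $S_j$ whose $j$-square contains more than $M_j$ points of $S_j$. We claim that $S_{J+1}=\emptyset$ with probability $1-o(1)$ for a uniform $\pi$.

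A fixed $J$-square involves at most $n/4$ positions and at most $n/4$ values. Reveal the entries of the permutation matrix in this square one at a time, column by column. Each is a one with conditional probability at most $2/n$. The sets $S_j$ within the square depend monotonically on its points, so for an upper bound we may take these entries to be independent with mean $2/n$.

Let $X_j$ count the points of $S_j$ in any one $j$-square, and put $\lambda_j=2^{-j}/(10G_0^2)$. Then $\lambda_jM_j\ge G_{j-1}$ for all $j\ge0$. We show that $\E e^{\lambda_jX_j}\le2$. For $j=0$ this holds because $X_0$ is binomial with mean at most $3G_0^2$. If it holds for $j$, then
\[
 \E\exp\bigl(\lambda_{j+1}X_j\mathbf 1_{\{X_j>M_j\}}\bigr)\le1+2e^{-\lambda_jM_j/2}\le1+2e^{-G_{j-1}/2}.
\]
The variable $X_{j+1}$ is a sum of at most $G_{j+1}^2\le G_{j-1}^{200}$ independent variables of the form $X_j\mathbf 1_{\{X_j>M_j\}}$. Since $G_0$ is large, the bound follows for $j+1$. In particular $\Pr(X_J>M_J)\le2e^{-(\log n)^2}$, and a union bound over $J$-squares proves the claim.

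Fix $\pi$ with $S_{J+1}=\emptyset$, and let $w_j(a,b)$ count the points of $S_j\setminus S_{j+1}$ in the cell $(a,b)$. Then $w=w_0+\dots+w_J$, and $w_j$ has total mass at most $M_j$ on each $j$-square.

\emph{Choosing the maps.}
For $j\in[J]$ put $R_j=G_j/G_{j-1}=G_{j-1}^9$. We take
\[
 f(a)=a+\sum_{j=1}^J\Bigl((\lceil a/G_j\rceil-1)R_j+\xi_j(a)\Bigr),
\]
where the \emph{shift} $\xi_j(a)\in\{0,\dots,R_j-1\}$ is constant on each $j$-interval. We define $g$ in the same way, with its own shifts. Each summand is nondecreasing in $a$, so both maps are strictly increasing. Their values are at most $(1+4/G_0)\ell\le(1+\zeta/2)\ell-1$.

We choose the shifts for $j=J,J-1,\dots,1$ in turn. Suppose that those above scale $j$ are fixed. The possible values of $f$ on a $j$-interval $U$ then lie in an interval $\hat U$ of size at most $G_j(1+\sum_{i=1}^j1/G_{i-1})\le2G_j$. These intervals are disjoint for distinct $U$. The same holds for $g$, giving intervals $\hat V$.

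Let $D_j(a,b)$ be the sum of $d(f(a),g(b))$ over all values of the shifts of $a$ and $b$ below scale $j$. There are $(R_1\cdots R_{j-1})^2\le G_{j-1}^2$ terms. Choose the shifts at scale $j$ independently and uniformly. For $(a,b)\in U\times V$, the quantity $D_j(a,b)$ uses only two of them, and
\[
 \E D_j(a,b)\le G_{j-1}^2R_j^{-2}\sum_{(x,y)\in\hat U\times\hat V}d(x,y).
\]
Summing over $V$ and using the line sums of $d$, we obtain
\[
 \sum_{a\in U}\sum_{b\in[\ell]}w_j(a,b)\,\E D_j(a,b)\le M_jG_{j-1}^2R_j^{-2}\cdot2G_j=\frac2{G_{j-1}}.
\]
The symmetric bound holds for each $V$.

Apply Lemma~\ref{lem:local} with $\theta=1/12$ to two copies of each function $G_{j-1}w_j(a,b)D_j(a,b)/48$, putting one in a class indexed by $U$ and the other in a class indexed by $V$. This gives shifts at scale $j$ for which all line sums of $(w_j(a,b)D_j(a,b))$ are below $48/G_{j-1}$. However the later shifts are chosen, $d(f(a),g(b))\le D_j(a,b)$.

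Finally, $w_0\le M_0$ entrywise. So the line sums of~\eqref{eq:load} are at most $M_0+\sum_{j\ge1}48/G_{j-1}\le M_0+1$, and $K=2(M_0+1)/\zeta$ suffices.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Fix $C>1$ and let $N=\lceil Cn^2\rceil$. There are $\zeta,c>0$ such that, for all large $n$ and all $K>0$, every $(\zeta,K)$-balanced $\pi\in\mathfrak S_n$ satisfies $p_N(\pi)\le2\exp(-cn^{3/2}/K)$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/2)$ with $(1+\delta)^5<C$, and put $\ell'=\lceil\delta\ell\rceil$ and $W=\lceil(1+\delta)\ell/\delta\rceil$. By the Chernoff bound, there is a constant $\tau\in(0,1/12]$ with
\begin{equation}\label{eq:chernoff}
 \Pr(\Bin(W,\delta)<\ell)\le e^{-12\tau\ell}.
\end{equation}
Choose $\zeta\in(0,\delta)$ so small that $\binom{\ell^+}{\ell}^2\le e^{\tau\ell}$.

Let $A$ be a matrix whose entries are independently one with probability $\delta$. It has $\ell^+$ consecutive \emph{bands} of $\ell+\ell'$ rows each, and $\ell^+$ consecutive \emph{strips} of $W$ columns each. Write $\mu$ for its law and $q>0$ for the probability that it avoids $\pi$.

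We can generate $A$ by recording which cells of a grid are occupied by a Poisson process with mean $-\log(1-\delta)\le\delta(1+\delta)$ per cell. The expected number of points is at most $(1+o(1))(1+\delta)^5n^2$, so there are at most $N$ points with probability at least $1/2$. If the points avoid $\pi$, then so does $A$. Hence $p_N(\pi)\le2q$. Suppose for a contradiction that $\log(1/q)\le cn^{3/2}/K$, with $c$ to be chosen.

\emph{Distributing the entropy.}
Let $\nu$ be $\mu$ conditioned on avoiding $\pi$. A \emph{segment} is the intersection of a row and a strip. Order the segments arbitrarily, and write $A_e$ for the contents of the segment $e$. For $A$ in the support of $\nu$, define
\[
 L_e=\frac{\nu(A_e\mid A_{e'},\ e'<e)}{\mu(A_e)},\qquad z_e=(\log L_e-\tau)_+.
\]
Then $\prod_eL_e=1/q$. There is a constant $B=B(\tau)$ with
\[
 x(\log x-\tau)_+\le B(x\log x-x+1)\qquad(x\ge0).
\]
Indeed, the left side vanishes for $x\le e^\tau$, and the ratio of the two sides is bounded for $x\ge e^\tau$. Given the earlier segments, $L_e$ has mean $1$ when $A_e$ is drawn from $\mu$. Taking this mean in the last inequality gives $\E_\nu z_e\le B\,\E_\nu\log L_e$. By Markov's inequality, with $\nu$-probability at least $1/2$,
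\begin{equation}\label{eq:total}
 \sum_ez_e\le2B\log(1/q)\le2Bcn^{3/2}/K.
\end{equation}

We also need a change of measure. If $S$ is a fixed set of segments and the event $\mathcal F$ depends only on their contents, then
\begin{equation}\label{eq:change}
 \nu\Bigl(\mathcal F\cap\Bigl\{\sum_{e\in S}\log L_e\le u\Bigr\}\Bigr)\le e^u\mu(\mathcal F).
\end{equation}
To see this, define $\nu'$ by drawing the segments in order. Use $\mu$ for those in $S$, and the conditional laws of $\nu$ for the others, choosing arbitrarily when these are undefined. Then $\nu'(\mathcal F)=\mu(\mathcal F)$, and $\nu(A)=\nu'(A)\prod_{e\in S}L_e$ on the support of $\nu$.

\emph{Searching for the pattern.}
Consider strictly increasing maps $f,g:[\ell]\to[\ell^+]$ and a vector $t\in[\ell']^\ell$. Suppose that $i\in I_a$ and $\pi(i)=(b-1)\ell+r$ with $r\in[\ell]$. Assign to $i$ the segment $e(i)$ that lies in strip $f(a)$ and in row $r+t_b$ of band $g(b)$. The assigned rows are distinct and ordered like $\pi$.

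Say that the block $I_a$ \emph{fails} if we cannot choose a one from each $e(i)$, $i\in I_a$, with columns strictly increasing in $i$. If no block fails, then $A$ contains $\pi$. A greedy scan of the strip reads one fresh entry in each column. So, by~\eqref{eq:chernoff}, a block fails with $\mu$-probability at most $e^{-12\tau\ell}$. Let $\mathcal F(f,g,t)$ be the event that some block $I_a$ fails and has $\sum_{i\in I_a}\log L_{e(i)}\le2\tau\ell$. By~\eqref{eq:change},
\begin{equation}\label{eq:fixed}
 \nu(\mathcal F(f,g,t))\le\ell e^{-10\tau\ell}.
\end{equation}

Now fix $A$ in the support of $\nu$ satisfying~\eqref{eq:total}. Let $d(x,y)$ be the sum of $z_e$ over the segments in strip $x$ and band $y$. Choose $f,g$ as in the definition of a balanced pattern, and choose $t$ uniformly. For $i$ as above, $v_i=z_{e(i)}/(\tau\ell)$ uses only the variable $t_b$, and
\[
 \E_tv_i\le\frac{d(f(a),g(b))}{\tau\ell\ell'}.
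\]
Summed over $i\in I_a$, or over $i$ with $\pi(i)\in I_b$, these means total at most
\[
 \frac{K\|d\|}{\tau\ell^2\ell'}\le\frac{2Bc}{\tau\delta}.
\]
This equals $\tau$ if we take $c=\tau^2\delta/(2B)$.

By Lemma~\ref{lem:local}, with probability at least $(1-2\tau)^\ell\ge e^{-3\tau\ell}$ over $t$, every block has $\sum_{i\in I_a}z_{e(i)}<\tau\ell$, and hence $\sum_{i\in I_a}\log L_{e(i)}\le2\tau\ell$. Some block fails, since $A$ avoids $\pi$, so $\mathcal F(f,g,t)$ occurs for all these $t$. Averaging over $A$ and using~\eqref{eq:fixed} gives
\[
 \tfrac12e^{-3\tau\ell}\le\sum_{f,g}\E_t\,\nu(\mathcal F(f,g,t))\le e^{\tau\ell}\cdot\ell e^{-10\tau\ell}.
\]
This is false for large $n$.
\end{proof}

\subsection{The lower bound}
We use Fox's idea~\cite{Fox} of deleting random squares. A first-moment estimate lets us work at a single scale, which avoids logarithmic losses.

\begin{lemma}\label{lem:lower}
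Fix $C>1$ and let $N=\lceil Cn^2\rceil$. There is $c'>0$ such that all but $o(n!)$ patterns $\pi\in\mathfrak S_n$ satisfy $p_N(\pi)\ge\exp(-c'n^{3/2})$.
\end{lemma}

\begin{proof}
We use only the blocks $I_1,\dots,I_{\ell-2}$, each of which has $\ell$ elements. Let $\beta>0$ be a small constant depending on $C$. In a copy of $\pi$ among points of $[0,1]^2$, each block of positions spans a horizontal interval and each block of values spans a vertical interval. Call the copy \emph{compressed} if, in one of the two directions, at least $k_0=\lceil\ell/8\rceil$ of these intervals are shorter than $\beta/\ell$.

The pattern of $n$ uniform points is independent of the order statistics of their coordinates. In one direction, the total length of $k_0$ specified blocks is a sum of $r=k_0(\ell-1)\ge n/9$ spacings, so it is distributed like the $r$th order statistic. It is at most $k_0\beta/\ell$ with probability at most $\binom nr(k_0\beta/\ell)^r\le(6\beta)^{n/9}$. Among $N$ independent points of density at most $2$, the expected number of compressed copies is therefore at most
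\begin{equation}\label{eq:compressed}
 2^n\binom Nn\frac1{n!}\cdot2^{\ell+1}(6\beta)^{n/9}\le2^{\ell+1}(4e^2C)^n(6\beta)^{n/9}\le\frac12,
\end{equation}
provided that $\beta$ is small enough.

Put $k=\lceil\beta\ell/4\rceil$. Almost every $\pi$ has the following property: any $k$ position blocks and $k$ value blocks determine at least $k^2/2$ nonempty cells. Indeed, for a uniform $\pi$, each cell is empty with probability at most $(1-\ell/n)^\ell\le1/e$. A transposition changes the number of nonempty cells by at most $2$, so Azuma's inequality gives failure probability $e^{-\Omega(n)}$ for each of the at most $4^\ell$ choices. Fix $\pi$ with this property.

Divide each axis into $\ell$ equal \emph{grid intervals}. In an uncompressed copy, at least $\ell/2$ position blocks have length between $\beta/\ell$ and $4/\ell$. At most $2/\beta$ of them start in any one grid interval, so we can select $k$ that start in distinct grid intervals. Do the same for the value blocks. There are at most $16^\ell$ possibilities for the selected blocks and their grid intervals. Each possibility determines at least $k^2/2$ distinct grid squares, one for each nonempty selected cell. For each of these, a point of the copy lies in the square of side $5/\ell$ with the same lower-left corner.

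Mark each grid square independently with probability $H/\ell$, where $H$ is a large constant. Let $Z\subseteq[0,1]^2$ be the union of the enlarged squares at the marks. The probability that some possibility receives no mark is at most $16^\ell\exp(-Hk^2/(2\ell))<1/2$, while $\E|Z|\le25H/\ell$. Hence there is a set $Z$ of area at most $50H/\ell$ that meets every uncompressed copy. By~\eqref{eq:empty} and~\eqref{eq:compressed},
\[
 p_N(\pi)\ge\tfrac12\exp(-100HN/\ell)\ge\exp(-c'n^{3/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\zeta$ from Lemma~\ref{lem:upper} and apply Lemma~\ref{lem:balanced}. This gives both upper bounds. The factor $2$ can be absorbed by decreasing $c$, since $\Delta(\pi)\le\ell$. The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:matrix} and~\ref{thm:sep}}

Throughout this section $n$ is large, and
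\[
 s=\lceil\sqrt{\log n}\rceil,\qquad L=\lceil\log s\rceil,\qquad \eta=\frac Ls,\qquad m=\Bigl\lceil\frac{9\log n}{L\log s}\Bigr\rceil.
\]
Let $h=h(n)$ be an integer with $n^{1-o(1)}\le s^h\le n$. Then $s^m$ and $L^h$ are both $n^{o(1)}$. For $j\in[s]$, put $\tau_t(j)=j$ when $t$ is odd and $\tau_t(j)=s+1-j$ when $t$ is even. For words $a,b\in[s]^h$, let $\dist(a,b)$ be the number of $t$ with $b_t\ne\tau_t(a_t)$.

A \emph{subdivision} consists of intervals $X(a)$ and $Y(a)$ of positive length, indexed by words $a$ over $[s]$ of length at most $h$. The empty word corresponds to $[0,1]$. Each $X(a)$ is cut into $X(a1),\dots,X(as)$ in increasing order, and likewise for $Y(a)$. Two words of length $t$ determine a \emph{box} $X(a)\times Y(b)$ of depth $t$.

A box of depth $t-1$ has $s^2$ children. The $s$ children $X(aj)\times Y(b\tau_t(j))$ are called \emph{diagonal}. They form a chain touching at corners, which rises when $t$ is odd and falls when $t$ is even. A box of depth $h$ is \emph{large} if its area is at least $s^{-2h}e^{-h/s}$.

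\begin{lemma}\label{lem:trap}
There are sets $Z_1,Z_2\subseteq[0,1]^2$ with $|Z_1|\le n^{-1+o(1)}$ and $|Z_2|\le n^{-1/2+o(1)}$ such that the following hold for every subdivision.
\begin{enumerate}
\item[(i)] If all boxes of depth $h$ are large, then $Z_1$ contains such a box with $\dist(a,b)\le m$.
\item[(ii)] If all boxes of depth $h$ with $\dist(a,b)=0$ are large, then $Z_2$ contains one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), call every child \emph{admissible}, and put $\omega=\eta$ and $\rho=1/s$. In case (ii), call only the diagonal children admissible, and put $\omega=\sqrt\eta$ and $\rho=s^{-1/2}$. In both cases $1/s\le\rho\le\omega\le L\rho$ and $\rho^2\le1/s$. All implied constants below are absolute.

Given a subdivision, we construct boxes $[0,1]^2=B_0\supset B_1\supset\dots\supset B_h$, each an admissible child of the previous one.

\emph{One step.}
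Suppose that $B_{t-1}=X(a)\times Y(b)$ has width $x$ and height $y$. Choose integers $i,k$ with
\[
 \frac3s\le\frac is-\frac12\log\frac{xy}{s^2}<\frac4s,\qquad 0\le\frac12\log\frac xy-k\rho<\rho.
\]
Call $(i,k)$ the \emph{type} of step $t$, and put $\alpha_t=e^{i/s+k\rho}$ and $\beta_t=e^{i/s-k\rho}$. Then
\begin{equation}\label{eq:round}
 \alpha_t=(1+O(\rho))\frac xs,\qquad\beta_t=(1+O(\rho))\frac ys,\qquad\alpha_t\beta_t\le e^{8/s}\frac{xy}{s^2},
\end{equation}
and
\begin{equation}\label{eq:advance}
 \frac12\Bigl(\frac x{\alpha_t}+\frac y{\beta_t}\Bigr)\le se^{-3/s}\cosh\rho\le s-2.
\end{equation}
If some admissible child has area at most $(1-\eta)xy/s^2$, take it as $B_t$ and call the step \emph{short}.

Otherwise call the step \emph{regular}, and consider the linear function
\[
 \phi_t(z_1,z_2)=\frac12\Bigl(\frac{z_1}{\alpha_t}+(-1)^{t-1}\frac{z_2}{\beta_t}\Bigr).
\]
It maps the $s$ diagonal children to consecutive intervals. By~\eqref{eq:advance}, their union contains at most $s-1$ integers, so one of them has no integer in its interior. Take the corresponding child as $B_t$.

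\emph{Estimates for a regular step.}
Put $u_j=s|X(aj)|/x$ and $v_j=s|Y(b\tau_t(j))|/y$, so that $\sum_ju_j=\sum_jv_j=s$. We claim that
\begin{equation}\label{eq:straight}
 \sum_j|u_j-v_j|=O(\omega s).
\end{equation}
In case (i), $u_jv_{j'}>1-\eta$ for all $j,j'$. Both sequences have minimum at most $1$, so all their terms exceed $1-\eta$, which gives~\eqref{eq:straight}. In case (ii), $u_jv_j>1-\eta$ for all $j$. Hence $\sum_j(\sqrt{u_j}-\sqrt{v_j})^2\le2\eta s$, and~\eqref{eq:straight} follows from the Cauchy--Schwarz inequality.

Let $B_t$ have width $x'$ and height $y'$. Its image under $\phi_t$ has length at most $1$, so $x'/\alpha_t+y'/\beta_t\le2$. By the AM--GM inequality, regularity and~\eqref{eq:round},
\begin{equation}\label{eq:area}
 (1-O(\eta))\alpha_t\beta_t\le x'y'\le\alpha_t\beta_t.
\end{equation}
Moreover,
\begin{equation}\label{eq:sides}
 x'/\alpha_t=1+O(\omega),\qquad y'/\beta_t=1+O(\omega).
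\end{equation}
In case (i) this holds because both ratios are at least $1-O(\eta)$ and their sum is at most $2$. In case (ii) it holds because their sum is at most $2$ and their product is at least $1-O(\eta)$.

\emph{There are few short steps.}
Suppose that there are $m'$ short steps. The box $B_h$ is large by hypothesis, so~\eqref{eq:round} and~\eqref{eq:area} give
\[
 s^{-2h}e^{-h/s}\le|B_h|\le s^{-2h}e^{8h/s-\eta m'}.
\]
Thus $m'\le9h/L\le m$. Only short steps can use nondiagonal children, so in case (i) the words indexing $B_h$ satisfy $\dist\le m$. In case (ii) they satisfy $\dist=0$.

\emph{Two regular steps give a thin stripe.}
Let $T$ be the set of $t\in[h-1]$ for which steps $t$ and $t+1$ are both regular. Then $|T|\ge h-1-2m$. Take $t\in T$. We may assume that $t$ is odd, since the even case is its mirror image.

Use coordinates $(z_1',z_2')\in[0,1]^2$ obtained by rescaling $B_t$. We chose $B_t$ so that $\phi_t(B_t)\subseteq[r,r+1]$ for an integer $r$. By~\eqref{eq:sides},
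\[
 \phi_t=r+\tfrac12(z_1'+z_2')+O(\omega)\quad\text{on }B_t.
\]
The chain at step $t+1$ falls. By~\eqref{eq:straight} for that step, the points where its boxes touch satisfy $z_1'+z_2'=1+O(\omega)$. By~\eqref{eq:round} and~\eqref{eq:sides} for that step, $B_{t+1}$ has sides $O(1/s)$ in these coordinates. Hence $\phi_t=r+1/2+O(\omega)$ throughout $B_{t+1}$. For a suitable absolute constant $H$, we therefore have
\[
 B_h\subseteq\Omega:=[0,1]^2\cap\bigcap_{t\in T}\Omega_t,
\]
where $\Omega_t$ is the set of points at which $\phi_t$ is within $H\omega$ of $\mathbb Z+1/2$.

\emph{The area of $\Omega$.}
List $T$ as $t_1<t_2<\cdots$. Tile the plane by rectangles of size $\alpha_{t_j}\times\beta_{t_j}$, and let $U_j$ be the union of the tiles that meet $[0,1]^2\cap\Omega_{t_1}\cap\dots\cap\Omega_{t_{j-1}}$. Then $|U_1|=O(1)$.

Since $B_{t_{j+1}-1}\subseteq B_{t_j}$, equations~\eqref{eq:round} and~\eqref{eq:sides} give $\alpha_{t_{j+1}}=O(\alpha_{t_j}/s)$ and $\beta_{t_{j+1}}=O(\beta_{t_j}/s)$. Rescale one tile of $U_j$ to a unit square. The set $\Omega_{t_j}$ meets it in $O(1)$ stripes of width $O(\omega)$, and the next tiles have sides $O(1/s)=O(\omega)$. So the next tiles meeting these stripes have total area $O(\omega)$. It follows that $|U_{j+1}|=O(\omega)|U_j|$. The same reasoning for the last tiling gives
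\[
 |\Omega|\le(O(\omega))^{h-1-2m}=
 \begin{cases}
 n^{-1+o(1)}&\text{in case (i)},\\
 n^{-1/2+o(1)}&\text{in case (ii)}.
 \end{cases}
\]

\emph{The number of possible sets $\Omega$.}
The set $\Omega$ is determined by the set of short steps and the sequence of types. The first type is fixed. Since $B_h$ is large, all sides of the boxes $B_t$ lie in $[n^{-3},1]$. So there are $O((s\log n)^2)\le s^7$ possible types in all.

After a regular step of a given type, \eqref{eq:area} leaves $O(\eta s)=O(L)$ choices for the next $i$, and~\eqref{eq:sides} leaves $O(\omega/\rho)=O(L)$ choices for the next $k$. As the subdivision varies, the number of sets $\Omega$ is therefore at most
\[
 2^h\cdot s^{7m}\cdot(O(L^2))^h=n^{o(1)}.
\]
Their union is the required set $Z_1$ or $Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The relation $\dist(a,b)\le m$ defines a regular bipartite graph on two copies of $[s]^h$. Its degree $D(h)$ satisfies $D(h)\le2^hs^m$ and $D(h+1)\le sD(h)$. Choose $h$ maximal with $n':=D(h)s^h\le n$. Then $n'>n/s^2$ and $s^h=n^{1-o(1)}$.

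Split $[n']$ into $s^h$ consecutive groups of size $D(h)$, indexed lexicographically by $[s]^h$. By regularity, some $\pi'\in\mathfrak S_{n'}$ has exactly one point in position group $a$ and value group $b$ whenever $\dist(a,b)\le m$. Let $\pi\in\mathfrak S_n$ contain $\pi'$.

Identify the entries of an $M\times M$ matrix with the squares of side $1/M$ in $[0,1]^2$. Let $Z$ consist of the entries whose squares lie in $Z_1$. Then $|Z|\le M^2|Z_1|\le n^{1+o(1)}$.

Given a copy of $\pi'$ in the matrix, cut along grid lines between consecutive groups to obtain a subdivision. Each interval of depth $h$ has length at least $D(h)/M=s^{-h}n'/M$. Since
\[
 (M/n')^2\le s^4\exp\bigl(2(\log n)^{1/3}\bigr)\le e^{h/s},
\]
every box of depth $h$ is large. By Lemma~\ref{lem:trap}(i), the set $Z_1$ contains a box with $\dist(a,b)\le m$. This box contains an entry of the copy, and that entry belongs to $Z$.
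\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Put $r=\lceil\log n\rceil$ and choose $h$ maximal with $rs^h\le n$. Split $[rs^h]$ into $s^h$ consecutive groups of size $r$, indexed as before. Define $\pi'$ by placing an increasing run of $r$ points in position group $a$ and value group $b$ whenever $\dist(a,b)=0$. This pattern is built by alternating direct and skew sums. Appending an increasing run of larger values gives a separable $\pi\in\mathfrak S_n$.

Take $N$ uniform points, and condition on none lying in $Z_2$. The bounding rectangle of a set of points is determined by at most four of them. So the expected number of $r$-sets whose bounding rectangle has area below $1/N$ is at most
\[
 2^r\binom Nr r^4N^{-(r-4)}\le2^rr^4N^4/r!=o(1).
\]
Suppose that there is no such set. A copy of $\pi'$ would give a subdivision in which every box with $\dist(a,b)=0$ contains $r$ points, and so has area at least $1/N$. These boxes are large, because $Ns^{-2h}\le2Cr^2s^2\le e^{h/s}$. By Lemma~\ref{lem:trap}(ii), one of them lies in $Z_2$, which contains no points. This is a contradiction, so~\eqref{eq:empty} gives
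\[
 p_N(\pi)\ge\tfrac12e^{-2N|Z_2|}\ge\exp(-n^{3/2+o(1)}).\qedhere
\]
\end{proof}

\section{Concluding remarks}

\subsection{The remaining patterns}
Theorem~\ref{thm:matrix} does not disprove Conjecture~\ref{conj}. In a matrix, every group of positions occupies as many columns as it has elements, and this makes all boxes large. In the point model we can guarantee only that boxes holding many points are large. A copy can then trade width for height. The resulting loss of area is of second order, which is why $\eta$ becomes $\sqrt\eta$ in Lemma~\ref{lem:trap}(ii).

A proof of the full conjecture must therefore use freedom that a random permutation has and a fixed grid of side $M$ lacks. It must also give the right exponent against two different obstructions, those of Lemma~\ref{lem:lower} and Theorem~\ref{thm:sep}. A natural first step would be to prove $p_N(\pi)\le\exp(-n^{1+\varepsilon})$ for all patterns and some fixed $\varepsilon>0$.

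\subsection{Dense matrices}
Our proof of the upper bound also applies to deterministic matrices. The matrix in Lemma~\ref{lem:upper} has at most $u=O(n)$ rows and columns. If a $u\times u$ matrix with $z$ zeros avoids $\pi$, then the avoidance probability $q$ in that proof is at least $(1-\delta)^z$. So for almost every $\pi$ we must have $z=\Omega(n^{3/2})$. By Theorem~\ref{thm:matrix}, $n^{1+o(1)}$ zeros suffice for the worst $\pi$. At linear size, typical patterns are thus far from being the easiest to block.

\end{document}
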